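\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Uniform Banach fields]{The Gelfand--Mazur theorem for uniform nonarchimedean Banach fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{Banach field} is a field that is complete for a submultiplicative ultrametric norm. We prove that the topology of every uniform Banach field comes from an absolute value, answering a question of Kedlaya. More generally, every uniform Tate ring has zero Jacobson radical, and its spectral norm can be computed on its maximal ideals. It follows that Krull's conjecture on completely integrally closed domains holds for adically complete domains. In the nonuniform case, we determine which sets of absolute values on $K(t)$, for $K$ a local field, occur as spectra of Banach fields in which $K(t)$ is dense.
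\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field that is complete with respect to a submultiplicative norm. Must the topology of $F$ come from an absolute value?

For algebras over $\mathbb C$, the Gelfand--Mazur theorem says that it must, since $F=\mathbb C$. The proof finds, for each $f\in F$, a scalar $c$ such that $f-c$ is not invertible. Nothing of the kind is true over $\Q_p$, which has many complete extension fields. Kedlaya \cite{Ked} showed by example that for nonarchimedean Banach fields the answer is no in general. He then raised the question for \emph{uniform} Banach fields, those whose topology is defined by a power-multiplicative norm. He gave a positive answer for algebras over a nondiscretely valued field, and used it to prove that a perfectoid ring which is a field is a perfectoid field. To our knowledge the general case has remained open, even for algebras over $\Q_p$ or $\mathbb F_p((t))$.

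There is closely related earlier work over algebraically closed base fields. In that setting, Escassut and Ma\"inetti \cite{EM} proved that the norm of a uniform Banach algebra is the supremum of the multiplicative seminorms whose kernels are maximal ideals. Escassut also showed that, over certain such fields, a maximal ideal can be the kernel of more than one bounded multiplicative seminorm (see \cite{Esc}). So the spectrum of a Banach field need not be a point.

The question also has a counterpart in multiplicative ideal theory. Krull \cite{Kru} conjectured that a one-dimensional local domain which is completely integrally closed is a valuation domain, and Nagata \cite{Nag} disproved this. If such a domain is adically complete, then its fraction field is a uniform Banach field. Thus Kedlaya's question asks, in particular, whether completeness restores Krull's conjecture.

In this paper we answer Kedlaya's question in full. Let $A$ be a uniform Tate ring, with spectral norm normalized as in Notation~\ref{nota}. No base field is assumed. We prove the following.
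\begin{itemize}
\item Every unit $f$ of $A$ lies within distance $32/\|f^{-1}\|$ of a nonunit (see Theorem~\ref{thm:distance}).
\item If $A$ is a field, then its spectral norm is an absolute value (see Theorem~\ref{thm:GM}). The analogous statement holds for norms that are not ultrametric (see Proposition~\ref{pr:arch}).
\item Every value that $|f|$ takes on the spectrum of $A$ can be approximated at a maximal ideal (see Theorem~\ref{thm:values}).
\item The Jacobson radical of $A$ is zero (see Theorem~\ref{thm:semisimple}). This yields a Nullstellensatz for perfectoid Tate rings (see Corollary~\ref{cor:perfectoid}).
\item An adically complete, integrally closed G-domain is a pullback of a rank one valuation domain. In particular, Krull's conjecture is true for adically complete domains (see Theorem~\ref{thm:pullback} and Corollary~\ref{cor:Krull}).
\item If $K$ is a nonarchimedean local field, a nonempty compact set of absolute values on $K(t)$ is the spectrum of a Banach field in which $K(t)$ is dense exactly when it is connected and saturated (see Theorem~\ref{thm:realize}). So a nonuniform Banach field over $\Q_p$ can have an interval as its spectrum.
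\end{itemize}

The method has a parallel in the work of Epstein, Guerrieri and Loper \cite{EGL} on the ring generated by the reciprocals of all nonzero polynomials. By inverting the variables, they view that ring as an overring of $K[X,Y]$ containing the elements
\[
\theta=\frac{X^qY^p}{Y^p-X^q},\qquad\text{for which}\qquad \frac1\theta=\frac1{X^q}-\frac1{Y^p}.
\]
They study it through valuations that have a prescribed order of contact with the curve $X^q=Y^p$. Such a valuation is nonnegative on $\theta$ precisely when the contact is not too high \cite[Lemma 5.5]{EGL}. They also use the identity $X^2/(X+Y)=X-XY/(X+Y)$ \cite[Remark 3.12]{EGL}.

Our fractions have the same form, with $Y^p$ corresponding to an element $f$ of a Banach ring, and $X^q$ to a scalar $c$ slightly larger than the minimum of $|f|$. If some valuation has high contact with the locus $f=c$, then $f-c$ has a smaller minimum than $f$. If none does, then $\theta=fc/(f-c)$ is small everywhere, and $f+\theta=f^2/(f-c)$ has a smaller minimum than $f$. In both cases a small change in $f$ halves its minimum. Iterating, in the manner of Ekeland's variational principle, we reach a nonunit. The nonuniform examples adapt the construction of \cite{EGL}: we adjoin the reciprocals of all polynomials, but with very small numerators.

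\section{General properties}

In this section we fix terminology and recall the facts about Banach rings that we need. All rings are commutative and nonzero. A \emph{norm} on a ring is a nonnegative real function $N$, vanishing only at $0$, such that $N(1)=1$, $N(fg)\le N(f)N(g)$ and $N(f-g)\le\max\{N(f),N(g)\}$. It is \emph{power-multiplicative} if $N(f^k)=N(f)^k$ for all $f$ and all $k\ge1$. Adic completeness always includes separatedness.

\begin{defn}
A \emph{Tate ring} is a ring $A=R[1/\pi]$, where $\pi$ is a nonzerodivisor of a ring $R$ that is $\pi$-adically complete. The sets $\pi^nR$ form a basis of neighborhoods of $0$. An element is \emph{power-bounded} if all its powers lie in $\pi^{-m}R$ for some $m$. We call $A$ \emph{uniform} if there is an $e\ge0$ such that every power-bounded element lies in $\pi^{-e}R$.
\end{defn}

\begin{rem}\label{rem:normed}
Suppose $A$ is complete for a norm $N$ and has a unit $\pi$ with $N(\pi)<1$. Let $R$ be the closed unit ball. Then $\pi^nR$ lies between the balls of radii $N(\pi^{-1})^{-n}$ and $N(\pi)^n$. Hence $A=R[1/\pi]$ is a Tate ring with its given topology. If $N$ is power-multiplicative, then $R$ is the set of power-bounded elements, so $A$ is uniform.

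A Banach field with no such $\pi$ is discrete, and its topology comes from the trivial absolute value. So we take a \emph{Banach field} to mean a Tate ring that is a field.
\end{rem}

If $A$ is complete for a norm $N$, its \emph{spectrum} $\cM(A)$ is the set of nonzero multiplicative seminorms $|\cdot|_x\le N$, with the topology of pointwise convergence. These seminorms are ultrametric, since they are bounded on $\Z$.

\begin{thm}[{\cite[Theorem 1.2.1, Corollary 1.2.4, Theorem 1.3.1]{Ber}}]\label{thm:Ber}
Let $A$ be complete for a norm $N$, and let $f\in A$. Then:
\begin{enumerate}
\item $\cM(A)$ is nonempty and compact.
\item $f$ is a unit if and only if $|f|_x\ne0$ for all $x\in\cM(A)$.
\item $\max_x|f|_x=\lim_k N(f^k)^{1/k}$.
\end{enumerate}
These statements also hold if $N$ satisfies only the ordinary triangle inequality.
\end{thm}

\begin{nota}\label{nota}
Let $A=R[1/\pi]$ be a Tate ring. It is complete for the norm $\|f\|_R:=\inf\{2^{-n}\mid n\in\Z,\ f\in\pi^nR\}$, and we form $\cM(A)$ with respect to this norm. Every $x\in\cM(A)$ has $|\pi|_x=1/2$. So if $c$ is a power of $\pi$, we write $|c|$ for the common value of the $|c|_x$. We set
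\[
\|f\|:=\max_{x\in\cM(A)}|f|_x,\qquad \mu(f):=\min_{x\in\cM(A)}|f|_x .
\]
Thus $\mu(f)=0$ if $f$ is a nonunit, and $\mu(f)=1/\|f^{-1}\|$ if $f$ is a unit. Moreover,
\begin{equation}\label{eq:lip}
|\mu(f)-\mu(g)|\le\|f-g\|\qquad\text{for all }f,g\in A.
\end{equation}

For an ideal $I$, let $V(I)$ be the set of $x\in\cM(A)$ that vanish on $I$. The units of $A$ form an open set, so each maximal ideal $\m$ is closed. Theorem~\ref{thm:Ber}(1), applied to $A/\m$, shows that $V(\m)\ne\emptyset$.
\end{nota}

\begin{lemma}\label{lem:uniform}
If $A$ is uniform, then $\|\cdot\|$ is a power-multiplicative norm that defines the topology of $A$, and $A$ is complete for it.
\end{lemma}

\begin{proof}
Let $e$ be as in the definition. It suffices to show that $\|f\|\le\|f\|_R\le2^{e+1}\|f\|$. The first inequality is clear.

If $\|f\|<1$, then $f$ is power-bounded by Theorem~\ref{thm:Ber}(3), so $\|f\|_R\le2^e$. Multiplication by $\pi$ halves both $\|\cdot\|$ and $\|\cdot\|_R$. When $\|f\|\neq0$ we may therefore assume $1/2\le\|f\|<1$, and the second inequality follows. When $\|f\|=0$, the bound applied to $\pi^{-n}f$ gives $\|f\|_R\le2^{e-n}$ for all $n$, so $f=0$.
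\end{proof}

\section{The distance to the nonunits}

In this section we answer Kedlaya's question (see Theorem~\ref{thm:GM}). We begin with the step that halves the minimum of an element.

\begin{lemma}\label{lem:step}
Let $A$ be a Tate ring and $f\in A$. Then there is some $g\in A$ with
\[
\|g-f\|\le32\,\mu(f)\qquad\text{and}\qquad\mu(g)\le\tfrac12\,\mu(f).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(f)$. If $\mu=0$, take $g=f$. Otherwise, let $c$ be the power of $\pi$ with $2\mu\le|c|<4\mu$. If $\mu(f-c)\le\mu/2$, take $g=f-c$.

So we may assume that $|f-c|_x>\mu/2$ for all $x\in\cM(A)$. Then $f-c$ is a unit, and we can set
\[
\theta:=\frac{fc}{f-c}=c+\frac{c^2}{f-c},\qquad g:=f+\theta=\frac{f^2}{f-c}.
\]
The second expression for $\theta$ gives
\[
\|g-f\|=\|\theta\|\le\max\Big\{4\mu,\ \frac{16\mu^2}{\mu/2}\Big\}=32\mu .
\]
Now choose $x$ with $|f|_x=\mu$. Since $|c|>\mu$, we have $|f-c|_x=|c|$. Hence $\mu(g)\le|g|_x=\mu^2/|c|\le\mu/2$.
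\end{proof}

\begin{thm}\label{thm:distance}
Let $A$ be a uniform Tate ring and $f\in A$. Then there is a nonunit $g\in A$ with $\|g-f\|\le32\,\mu(f)$.
\end{thm}

\begin{proof}
Put $f_0=f$, and let $f_{n+1}$ be obtained from $f_n$ by Lemma~\ref{lem:step}. Then
\[
\mu(f_n)\le2^{-n}\mu(f)\qquad\text{and}\qquad\|f_{n+1}-f_n\|\le32\cdot2^{-n}\mu(f).
\]
By Lemma~\ref{lem:uniform}, the sequence converges to some $g\in A$. The ultrametric inequality gives $\|g-f\|\le32\,\mu(f)$. By \eqref{eq:lip} we have $\mu(g)=0$, so $g$ is a nonunit.
\end{proof}

By \eqref{eq:lip}, no nonunit is closer to $f$ than $\mu(f)$. So Theorem~\ref{thm:distance} determines the distance from $f$ to the nonunits up to a constant factor.

\begin{thm}\label{thm:GM}
Let $F$ be a uniform Banach field. Then $\|\cdot\|$ is an absolute value that defines the topology of $F$, and $\cM(F)$ is a single point.
\end{thm}

\begin{proof}
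The only nonunit of $F$ is $0$. Hence Theorem~\ref{thm:distance} gives $\|f\|\le32\,\mu(f)$ for every $f\in F$. Applying this to $f^k$, we get $\|f\|\le32^{1/k}\mu(f)$ for all $k$, so $\|f\|=\mu(f)$. That is, $|f|_x=\|f\|$ for all $f$ and all $x\in\cM(F)$. Thus $\|\cdot\|$ is the only point of $\cM(F)$, and in particular it is multiplicative. It defines the topology by Lemma~\ref{lem:uniform}.
\end{proof}

The ultrametric inequality affects only the constants. The next result allows the spectrum to contain both archimedean and nonarchimedean points.

\begin{prop}\label{pr:arch}
Let $F$ be a field that is complete for a power-multiplicative norm $N$, assumed to satisfy only the ordinary triangle inequality. Then the topology of $F$ comes from an absolute value.
\end{prop}

\begin{proof}
We may assume that $F$ is not discrete. Choose $\pi\ne0$ with $\rho:=N(\pi)<1$. For each $x\in\cM(F)$ we have $N(\pi^{-1})^{-1}\le|\pi|_x\le\rho$. So there are $s_0>0$ and exponents $s(x)\in[s_0,1]$ with $|\pi|_x^{s(x)}=\rho$. Each $|\cdot|_x^{s(x)}$ is an absolute value, since $s(x)\le1$.

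For this proof, let $\|f\|$ and $\mu(f)$ be the maximum and the minimum of $|f|_x^{s(x)}$ over $\cM(F)$. By Theorem~\ref{thm:Ber}(3), we have $N(f)\le\|f\|\le N(f)^{s_0}$ when $N(f)\le1$, and $\|f\|>1$ otherwise. So $\|\cdot\|$ defines the same topology as $N$ and is complete.

Now repeat the proof of Lemma~\ref{lem:step} with $3\mu\le\|c\|<3\mu/\rho$. In the second case,
\[
\|\theta\|\le\|c\|+2\|c\|^2/\mu\le21\rho^{-2}\mu .
\]
At a point where $f$ has value $\mu$, the element $f-c$ has value at least $2\mu$, so again $\mu(g)\le\mu/2$. The iteration in Theorem~\ref{thm:distance} then converges to $0$. Summing the geometric series gives $\|f\|\le42\rho^{-2}\mu(f)$, and we conclude as in Theorem~\ref{thm:GM}.
\end{proof}

\section{The abundance of maximal ideals}

In this section $A$ is a uniform Tate ring. We show that it has enough maximal ideals to detect the size of every element. For algebras over an algebraically closed field, the following maximum principle is essentially the theorem of Escassut and Ma\"inetti \cite{EM}.

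\begin{lemma}\label{lem:max}
Let $f\in A$ and $0<r<\|f\|$. Then there is a maximal ideal $\m$ such that $|f|_y>r$ for all $y\in V(\m)$.
\end{lemma}

\begin{proof}
For large $k$, there is a power $c$ of $\pi$ with $r^k<|c|<\|f\|^k/32$. Put $g=f^k/c$, so that $\|g\|>32$. It suffices to find $\m$ with $|g|_y\ge1$ for all $y\in V(\m)$. If $1-g$ is a nonunit, any maximal ideal containing it will do.

Otherwise, let $u=1/(1-g)$. Then $\mu(u)=1/\|1-g\|<1/32$. By Theorem~\ref{thm:distance}, there is a nonunit $u'$ with $\|u-u'\|<1$. Let $\m$ be a maximal ideal containing $u'$. For $y\in V(\m)$ we have $|u|_y<1$. Hence $|1-g|_y>1$, so $|g|_y>1$.
\end{proof}

\begin{thm}\label{thm:values}
Let $f\in A$ and $x\in\cM(A)$, and let $J\subseteq\mathbb R$ be an open interval containing $|f|_x$. Then there is a maximal ideal $\m$ such that $|f|_y\in J$ for all $y\in V(\m)$.
\end{thm}

\begin{proof}
If $|f|_x=0$, take any maximal ideal containing $f$. Otherwise we may assume $J=(a,b)$ with $0<a<b<\infty$. For large $k$, there are powers $c_1,c_2$ of $\pi$ such that $g:=f^k$ satisfies
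\[
a^k<|c_1|<|g|_x<|c_2|<b^k .
\]
If some $g-c_i$ is a nonunit, take a maximal ideal containing it.

Otherwise, set
\[
w:=\frac{c_2\,g}{(g-c_1)(g-c_2)},\qquad r:=\max\Big\{\frac{a^k}{|c_1|},\ \frac{|c_2|}{b^k}\Big\}<1 .
\]
Then $|w|_x=1$, so $\|w\|>r$. If $|g|_y\le a^k$, then $|w|_y=|g|_y/|c_1|\le r$. If $|g|_y\ge b^k$, then $|w|_y=|c_2|/|g|_y\le r$. Hence the maximal ideal that Lemma~\ref{lem:max} provides for $w$ and $r$ has the required property.
\end{proof}

\begin{thm}\label{thm:semisimple}
The Jacobson radical of a uniform Tate ring is zero.
\end{thm}

\begin{proof}
Let $f\ne0$. Then $\|f\|>0$ by Lemma~\ref{lem:uniform}. By Lemma~\ref{lem:max}, there is a maximal ideal $\m$ such that $f$ vanishes nowhere on the nonempty set $V(\m)$. Thus $f\notin\m$.
\end{proof}

\begin{cor}
A uniform Tate ring with finitely many maximal ideals is a finite product of complete valued fields.
\end{cor}

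\begin{proof}
By Theorem~\ref{thm:semisimple} and the Chinese remainder theorem, $A$ is a product of fields $e_iA$, where the $e_i$ are orthogonal idempotents. We have $\|f\|=\max_i\|e_if\|$, so the topology is the product topology. Each $e_iA$ is closed in $A$, so it is a uniform Banach field by Remark~\ref{rem:normed}. Now apply Theorem~\ref{thm:GM}.
\end{proof}

Perfectoid Tate rings are uniform by definition. We use one more fact about them, due to Bhatt and Scholze \cite[Theorem 7.4 and Remark 7.5]{BS}. If $I$ is a proper ideal of a perfectoid Tate ring $A$, then there is a continuous surjection from $A$ onto a perfectoid Tate ring $A'$ that kills $I$ and identifies $\cM(A')$ with $V(I)$.

\begin{cor}\label{cor:perfectoid}
Let $I$ be a proper ideal of a perfectoid Tate ring $A$. Then $f\in A$ vanishes on $V(I)$ if and only if $f$ lies in every maximal ideal containing $I$.
\end{cor}

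\begin{proof}
Suppose $f$ vanishes on $V(I)$, and let $\m\supseteq I$ be maximal. Any point of $V(\m)$ lies in $V(I)$ and has kernel $\m$. So $f\in\m$.

Conversely, suppose $f$ lies in every maximal ideal containing $I$. Then its image in $A'$ lies in the Jacobson radical, which is zero by Theorem~\ref{thm:semisimple}. So $f$ vanishes on $\cM(A')=V(I)$.
\end{proof}

\section{Complete G-domains}

In this section we translate the results above into ideal theory. Let $R$ be a domain with fraction field $F$. We call $R$ \emph{adically complete} if it is $\pi$-adically complete for some nonzero $\pi\in R$, which is necessarily a nonunit. We call $R$ \emph{$2$-root closed} if every $f\in F$ with $f^2\in R$ lies in $R$. Integrally closed domains have this property.

Recall that $R$ is a \emph{G-domain} if $F=R[1/u]$ for some nonzero $u\in R$. One-dimensional local domains are G-domains, and so are the rings of reciprocals of polynomials \cite[Proposition 2.9]{EGL}. The latter show that G-domains can be far from valuation domains. Completeness and root closure together rule this out.

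\begin{lemma}\label{lem:root}
If $R$ is $2$-root closed and $\pi$-adically complete, with $\pi\ne0$, then $R[1/\pi]$ is a uniform Tate ring.
\end{lemma}

\begin{proof}
Let $f$ be power-bounded. Then $(\pi f)^{2^k}\in R$ for large $k$. Taking square roots $k$ times, we get $\pi f\in R$.
\end{proof}

\begin{thm}\label{thm:pullback}
Let $R$ be an adically complete, $2$-root closed G-domain. Then there is a complete rank one valuation domain $(W,\m_W)$ with fraction field $F$ such that $\m_W\subseteq R\subseteq W$. Thus $R$ is the preimage in $W$ of a subring of $W/\m_W$.
\end{thm}

\begin{proof}
Let $\pi$ and $u$ be as above, and put $A=R[1/\pi]$. Since $A[1/u]=F$, the element $u$ lies in every nonzero prime ideal of $A$. By Lemma~\ref{lem:root} and Theorem~\ref{thm:semisimple}, some maximal ideal of $A$ does not contain $u$. That ideal is zero, so $A=F$.

By Theorem~\ref{thm:GM}, $W:=\{f\in F\mid\|f\|\le1\}$ is a complete rank one valuation domain, and it contains $R$. If $f\in\m_W$, then $f^{2^k}\to0$. So $f^{2^k}\in R$ for large $k$, whence $f\in R$.
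\end{proof}

\begin{cor}\label{cor:Krull}
An adically complete, completely integrally closed G-domain is a rank one valuation domain. In particular, this holds for one-dimensional local domains that are adically complete and completely integrally closed.
\end{cor}

\begin{proof}
Let $W$ be as in Theorem~\ref{thm:pullback}. Since $\pi W\subseteq\m_W\subseteq R$, every element of $W$ is almost integral over $R$. Hence $R=W$.
\end{proof}

\section{The nonuniform case}

In this section we show that without uniformity, the spectrum of a Banach field can be as large as the evident restrictions allow (see Theorem~\ref{thm:realize}). The construction resembles that of Bernstein's quasi-analytic classes. Every element will be approximated so rapidly by elements without zeros that it has no zeros itself.

\begin{nota}
Let $K$ be a nonarchimedean local field, with valuation ring $\cO$ and uniformizer $\pi$, normalized by $|\pi|=1/2$. Let $S$ be a nonempty set of absolute values on $K(t)$ that extend the one on $K$. We assume that $S$ is compact in the topology of pointwise convergence. Set $\|h\|_S:=\max_{x\in S}|h|_x$, and let $B$ be the completion of $K(t)$ for this norm. Each $x\in S$ extends to $B$, and $(f,x)\mapsto|f|_x$ is continuous on $B\times S$.

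We call $S$ \emph{saturated} if it contains every absolute value on $K(t)$ that is bounded by $\|\cdot\|_S$. In that case $\cM(B)=S$.
\end{nota}

\begin{example}\label{ex:segment}
For $r>0$, let $|\sum a_it^i|_r:=\max_i|a_i|r^i$. Fix $0<r_1<r_2$, and let $S$ consist of the $|\cdot|_r$ with $r_1\le r\le r_2$. Then $S$ is homeomorphic to a closed interval.

To see that $S$ is saturated, let $y$ be bounded by $\|\cdot\|_S$. Then $y$ extends the absolute value of $K$, and $r:=|t|_y$ lies in $[r_1,r_2]$. For a nonzero polynomial $P=\sum a_it^i$, each fraction $a_it^i/P$ has norm at most $1$. Hence $|P|_y\ge\max_i|a_i|r^i$. The reverse inequality is the ultrametric inequality, so $y=|\cdot|_r$.
\end{example}

\begin{lemma}\label{lem:identity}
Suppose $S$ is connected. Let $g_1,\dots,g_n\in K(t)$ satisfy $\|g_i\|_S<1$, with $g_1\notin K$. Let $C$ be the closure of $\cO[g_1,\dots,g_n]$ in $B$. Then $C$ is compact, and a nonzero element of $C$ vanishes at no point of $S$.
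\end{lemma}

\begin{proof}
Put $E=\cO[g_1,\dots,g_n]$ and $\n=(\pi,g_1,\dots,g_n)E$. All elements of $\n$ have norm less than $1$. So $\n$ is proper, and hence it is a maximal ideal with finite residue field. Its height is at most $2$ by the dimension inequality \cite[Theorem 15.5]{Mat}. Thus the $\n$-adic completion $\widehat E$ is a compact Noetherian local ring of dimension at most $2$. The inclusion $E\to B$ extends to a continuous map $\widehat E\to B$. Its image is compact, and so equals $C$.

For $x\in S$, let $\p_x\subset\widehat E$ be the prime ideal of elements whose image vanishes at $x$. Since $x$ is an absolute value on $K(t)$, the ring $E$ embeds in $\widehat E/\p_x$. Suppose $\dim\widehat E/\p_x\le1$. Then $\widehat E/(\p_x,\pi)$ is a finite ring, so $\widehat E/\p_x$ is a finite $\cO$-module \cite[Theorem 8.4]{Mat}. This is impossible, as $g_1$ is transcendental over $K$. Hence $\dim\widehat E/\p_x=2$, and $\p_x$ is a minimal prime.

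For each of the finitely many minimal primes $\p$ of $\widehat E$, the set
\[
\{x\in S\mid\p_x=\p\}=\{x\in S\mid\p_x\supseteq\p\}
\]
is closed. These sets partition the connected space $S$, so $\p_x$ does not depend on $x$. Thus an element of $C$ that vanishes at one point of $S$ vanishes at all of them, and is zero.
\end{proof}

\begin{thm}\label{thm:realize}
The following are equivalent.
\begin{enumerate}
\item $S$ is connected and saturated.
\item There is a Banach field $F=R[1/\pi]$, where $R$ is an $\cO$-algebra, such that $K(t)$ is a dense subfield of $F$ and restriction identifies $\cM(F)$ with $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). By the Shilov idempotent theorem \cite[\S7.4]{Ber}, a Banach $K$-algebra with no nontrivial idempotents has connected spectrum. So $S$ is connected. An absolute value on $K(t)$ that is bounded by $\|\cdot\|_S$ is also bounded by $\|\cdot\|_R$. It therefore extends by continuity to a point of $\cM(F)$, so $S$ is saturated.

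Now assume (1). Let $K_0$ be a countable dense subfield of $K$ containing $\pi$. Then $K_0(t)$ is dense in $B$, since inversion is continuous on the units of $B$. List the elements of $K_0(t)$ of norm less than $1$ as $h_1,h_2,\dots$, with $h_1\notin K$. The list includes the fractions $\pi^a/P$ for every nonzero $P\in K_0[t]$ and all large $a$.

We choose positive integers $N_1,N_2,\dots$ recursively, starting with $N_1=1$. Given $N_1,\dots,N_n$, put
\[
E_n:=\cO\big[\pi^{N_i}h_i,\ h_i^{N_i}\ \big|\ 1\le i\le n\big],
\]
and let $C_n$ be the closure of $E_n$ in $B$. By Lemma~\ref{lem:identity} and compactness,
\[
\delta_n:=\min\{|f|_x\mid f\in C_n,\ \|f\|_S\ge1/n,\ x\in S\}
\]
is positive. Set $\varepsilon_n:=\frac12\min\{\delta_1,\dots,\delta_n,1/n\}$. Choose $N_{n+1}$ so large that $\pi^{N_{n+1}}h_{n+1}$ and $h_{n+1}^{N_{n+1}}$ both have norm at most $\varepsilon_n$.

Let $E=\bigcup_nE_n$, and let $R\subseteq B$ be the set of all sums $\sum_{j\ge0}\pi^ja_j$ with $a_j\in E$. Then $R$ is a subring of the unit ball of $B$, and $R=E+\pi^mR$ for every $m$. It is $\pi$-adically separated, and it is complete because a series $\sum_j\pi^jb_j$ with $b_j\in R$ can be regrouped by powers of $\pi$. Hence $F:=R[1/\pi]$ is a Tate ring, and the inclusion $F\to B$ is continuous. Also $E[1/\pi]=K[h_1,h_2,\dots]$ is dense in $F$, so $K_0(t)$ is a dense subring of $F$.

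We claim that a nonzero $f\in R$ vanishes at no point of $S$. Choose $n$ with $\|f\|_S\ge1/n$. The elements of $B$ within distance $\varepsilon_n$ of $C_n$ form a closed subring. This subring contains all the generators of $E$, so it contains $R$. Thus there is some $f'\in C_n$ with $\|f-f'\|_S\le\varepsilon_n$. Since $\varepsilon_n<1/n$, we have $\|f'\|_S\ge1/n$. Hence $|f'|_x\ge\delta_n>\varepsilon_n$ for all $x\in S$. It follows that $|f|_x=|f'|_x\ne0$, which proves the claim.

Next we identify $\cM(F)$. Every point of $S$ restricts to a point of $\cM(F)$. Conversely, let $y\in\cM(F)$. Since $h_n^{N_n}\in R$, we have $|h_n|_y\le1$ for all $n$. Suppose some $h\in K_0(t)$ has $|h|_y>\|h\|_S$. Then there are $k\ge1$ and a power $c$ of $\pi$ with $\|h\|_S^k<|c|<|h|_y^k$. So $h^k/c$ is one of the $h_n$ and has $|h_n|_y>1$, a contradiction.

Therefore $y$ is bounded by $\|\cdot\|_S$ on $K_0(t)$. Its restriction to $K_0(t)$ thus extends to a point $x$ of $\cM(B)=S$. Both $x$ and $y$ are continuous on $F$, and they agree on a dense subring, so they agree on $F$. Hence $\cM(F)=S$.

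By the claim and Theorem~\ref{thm:Ber}(2), every nonzero element of $F$ is a unit. So $F$ is a field. It contains $K[t]$, and hence $K(t)$.
\end{proof}

\begin{rem}
Take $S$ as in Example~\ref{ex:segment}. Then $R$ is an adically complete G-domain with uncountably many rank one valuation overrings. So root closure cannot be omitted from Theorem~\ref{thm:pullback}.

Also, $R$ is a quotient of the $\pi$-adic completion of $\cO[Y_1,Y_2,\dots]$. Hence the Tate algebra in countably many variables over $K$, which is uniform, has a maximal ideal $\m$ for which $V(\m)$ is an interval. Thus the sets $V(\m)$ in Theorem~\ref{thm:values} need not be single points.
\end{rem}

\section{Questions}

The results above suggest several further problems, to which we do not know the answers.

\begin{question}
Let $A$ be a uniform Tate ring. Are the points whose kernels are maximal ideals dense in $\cM(A)$?
\end{question}

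Theorem~\ref{thm:values} treats open sets defined by one element. To treat several elements at once, one would want a version of Lemma~\ref{lem:step} for unimodular rows.

\begin{question}
What is the least constant that can replace $32$ in Theorem~\ref{thm:distance}?
\end{question}

\begin{question}
Let $F$ be a Banach field such that $F\langle T_1,\dots,T_n\rangle$ is Noetherian for every $n$. Must $F$ be uniform?
\end{question}

By Theorem~\ref{thm:GM}, this is the same as asking whether the topology of $F$ comes from an absolute value.

\begin{question}
Which compact sets of absolute values on $K(t_1,\dots,t_n)$, for $n\ge2$, are spectra of Banach fields in which $K(t_1,\dots,t_n)$ is dense?
\end{question}

The proof of Lemma~\ref{lem:identity} does not extend to this case, since a convergent power series in several variables can vanish at a point where no nonzero polynomial does.

\end{document}
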